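\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LH}{\mathfrak{h}}
\newcommand{\LN}{\mathfrak{n}}
\newcommand{\LS}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\XN}{\overline{T^*(G/N)}}
\newcommand{\XH}{\overline{T^*(G/H)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
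\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}

\title{The Ginzburg-Kazhdan Conjecture in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Ginzburg and Kazhdan conjectured \cite[Conjecture 1.3.6]{GK}, and Gannon proved \cite{Gan1}, that the affine closure of the cotangent bundle of the basic affine space of a complex reductive group has symplectic singularities. We determine exactly in which characteristics this is true:

\begin{Theorem}\label{main}
The scheme $\XN$ is a normal variety. It has symplectic singularities if and only if $p$ is good for $G$ and does not divide the order of the fundamental group of $[G,G]$. These singularities are conical if $G$ is semisimple.
\end{Theorem}

Throughout, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq 0$, and $B=TN$ is a Borel subgroup. For a variety $Y$ we put $\overline{Y}:=\Spec\OO(Y)$. The condition in Theorem \ref{main} is empty when $p=0$. The symplectic form is always the canonical one, and Beauville's extension condition is imposed on all smooth birational models (Definition \ref{def}), so that no resolution is needed. For example, the conjecture holds for $\SL_n$ in every characteristic. It fails for $\PGL_p$, and it fails for $E_8$ exactly when $p\in\{2,3,5\}$.

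Even when the conjecture fails, its best known consequences survive. Let $G_\Z\supseteq N_\Z$ be the split forms over $\Z$.

\begin{Theorem}\label{gor}
For all $G$ and $p$, the variety $\XN$ is Cohen-Macaulay, Gorenstein, canonical and $\Q$-factorial. It is factorial if $[G,G]$ is simply connected. Moreover, the following are equivalent:
\begin{enumerate}
\item Either $p\neq2$, or $G$ has no direct factor $\SO_{2n+1}$ with $n\geq1$.
\item The variety $\XN$ is terminal.
\item The map $\OO(T^*(G_\Z/N_\Z))\otimes_\Z k\to\OO(T^*(G/N))$ is an isomorphism.
\end{enumerate}
\end{Theorem}

We deduce Theorem \ref{main} from a criterion for horospherical spaces. Let $P\supseteq B$ be a parabolic subgroup, let $\Phi_P$ be the set of roots of its unipotent radical, and let $M$ be a sublattice of the character lattice $X^\bullet(P)$. Assume that some $\lambda_0\in M$ satisfies $\langle\lambda_0,\alpha^\vee\rangle>0$ for all $\alpha\in\Phi_P$. Let $H\subseteq P$ be the scheme theoretic intersection of the kernels of the characters in $M$. In characteristic zero, the spaces $G/H$ so obtained are exactly the quasi-affine horospherical homogeneous spaces. The choice $M=X^\bullet(P)$ gives $H=[P,P]$. Write $\bar\alpha^\vee$ for the image of a coroot in $M^\vee:=\Hom(M,\Z)$, and consider the conditions:
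\begin{enumerate}
\item[(C1)] For every $\alpha\in\Phi_P$, we have $\bar\alpha^\vee\notin pM^\vee$.
\item[(C2)] For every $\Psi\subseteq\Phi_P$, the group $M^\vee/\sum_{\alpha\in\Psi}\Z\bar\alpha^\vee$ has no element of order $p$.
\end{enumerate}
Each $\bar\alpha^\vee$ with $\alpha\in\Phi_P$ is nonzero. Hence (C2) implies (C1), and both hold if $p=0$.

\begin{Theorem}\label{horo}
\leavevmode
\begin{enumerate}
\item If (C1) holds, then $\OO(T^*(G/H))$ is finitely generated and $\XH$ is terminal.
\item The scheme $\XH$ is a variety with symplectic singularities if and only if (C2) holds.
\end{enumerate}
\end{Theorem}

The earlier results on these singularities that we know of concern characteristic zero. Jia \cite{Jia} proved the conjecture for $\SL_n$. Gannon \cite{Gan1} proved it in general, together with terminality and $\Q$-factoriality. Fu and Liu \cite[Theorem 1.2]{FL} proved the case $p=0$ of Theorem \ref{horo}(2). Gannon and Grantcharov \cite[Theorem A.1]{Gra} recently showed that $\overline{T^*(\SL_n/[P,P])}$ is terminal over $\mathbb{C}$. Theorem \ref{horo}(1) extends this to all groups and all $H$, and so goes further even over $\mathbb{C}$. In positive characteristic, \cite{Gan2} describes $\OO(T^*(G/N))$ as a ring of invariants, under hypotheses which include those of Theorem \ref{main}.

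\subsection{Outline of Proof}
The arguments of \cite{Jia} and \cite{Gan1} bound the codimension of the singular locus and then apply Flenner's extension theorem \cite{Fle}. The argument of \cite{FL} uses Cox rings of varieties of Fano type to obtain rational singularities, and then applies a criterion of Namikawa \cite[Theorem 6]{Nam1}. These tools require characteristic zero; indeed, Namikawa's criterion fails in every positive characteristic (Corollary \ref{namfails}). We instead compute the poles of the Liouville form directly.

As in \cite{FL}, we view $T^*(G/H)$ as a torus bundle over a smooth variety $Z$ which is proper over $\LG^*$. Varying the parabolic while fixing its Levi subgroup changes $Z$ only in codimension two. This gives finite generation and bounds the base loci of line bundles on $Z$. In characteristic zero, such modifications were studied by Namikawa \cite{Nam3}. They play here the role of the Gelfand-Graev action in \cite[Section 3.6]{GR}, and of the intertwiners of Grantcharov and Slipper in \cite{Gra}.

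A divisor over $\XH$, with local equation $t$, determines a point $z\in Z$ and a cocharacter $\gamma\in M^\vee$. The polar part of the Liouville form is $\ell_\gamma\,dt/t$, where $\ell_\gamma$ is the Hamiltonian of $\gamma$. Our bound on base loci shows that $\gamma$ is a \emph{rational} combination of coroots whose Hamiltonians vanish at $z$. So there is no pole unless $p$ occurs in a denominator, and when such denominators exist we construct a pole. (Kononenko \cite{Kon} uses a related computation for $T^*G$ over a discrete valuation ring to study fibers of moment maps.) Finally, the Cohen-Macaulay property follows by degenerating $\XN$ to a union of pieces indexed by the cones of a fan.

\section{Recollections on Horospherical Spaces and Their Cotangent Bundles}
This section fixes notation and contains only standard material. Varieties are integral, and points need not be closed.

\subsection{Singularities}
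\begin{Definition}\label{def}
A \emph{model} of a normal variety $X$ is a birational morphism $f:V\to X$, not necessarily proper, with $V$ smooth. A prime divisor $E\subseteq V$ is \emph{exceptional} if $f(E)$ has codimension at least two.
\begin{enumerate}
\item Given a symplectic form $\omega$ on $X^{\mathrm{reg}}$, we say that $X$ has \emph{symplectic singularities} if $f^*\omega$ is regular on every model.
\item Given a nowhere vanishing top form $\Omega$ on $X^{\mathrm{reg}}$, we say that $X$ is \emph{canonical}, respectively \emph{terminal}, if $\ord_E(f^*\Omega)\geq0$, respectively $\ord_E(f^*\Omega)>0$, for every exceptional divisor of every model.
\end{enumerate}
\end{Definition}

If $X$ has a resolution, then every model maps to it away from codimension two. In that case (1) is therefore the definition of \cite{Bea}.

\subsection{Moment Map Notation}\label{notation}
Let $L\supseteq T$ be the Levi subgroup of $P$, and let $S$ be the torus with character lattice $M$, so that $G/H=G\times^PS$. Replacing $(G,P,M)$ by $(G\times S,P\times S,\{(\lambda,\lambda)\})$ changes neither this $S$-variety nor the elements $\bar\alpha^\vee$. We may therefore assume that $T\to S$ is a split surjection. Then $L_0:=\ker(L\to S)$ is smooth, and $\LS^*=\Hom(M^\vee,k)$ lies in the zero weight space of $\LG^*$. For $\gamma\in M^\vee$, let $\ell_\gamma$ be the linear form on $\LS^*$ given by evaluation at $\gamma$. It is additive in $\gamma$, and is zero exactly when $\gamma\in pM^\vee$. We write $\ell_{\alpha^\vee}$ for $\ell_{\bar\alpha^\vee}$.

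Choose root homomorphisms $u_\alpha:\mathbb{G}_a\to G$, with derivatives $e_\alpha$, so that $u_\alpha$ and $u_{-\alpha}$ come from a homomorphism $\SL_2\to G$. Let $e_\alpha^*\in\LG^*$ be the vector of weight $\alpha$ with $e^*_\alpha(e_{-\alpha})=1$. Then
\begin{equation}\label{coad}
u_\alpha(x)\cdot\xi=\xi-x\,\ell_{\alpha^\vee}(\xi)\,e_\alpha^*\qquad\text{for }\xi\in\LS^*.
\end{equation}

Let $\mathcal{P}$ be the finite set of parabolic subgroups with Levi factor $L$. For $Q\in\mathcal{P}$, let $U_Q$ be the unipotent radical, $\Phi_Q$ its set of roots, and $H_Q:=U_QL_0$. The annihilator of the Lie algebra of $H_Q$ is $\LH_Q^\perp=\LS^*\oplus\bigoplus_{\alpha\in\Phi_Q}ke^*_\alpha$. Set
\[
Y_Q:=T^*(G/H_Q)=G\times^{H_Q}\LH_Q^\perp,\qquad Z_Q:=G\times^Q\LH_Q^\perp,\qquad R^Q:=\OO(Y_Q).
\]
We omit $Q$ from the notation when $Q=P$, and put $X:=\Spec R=\XH$.

The formula $[g,\xi]l=[gl,l^{-1}\xi]$ for $l\in L$ makes $Y_Q$ an $S$-torsor over $Z_Q$. The moment map $\mu_G:Z_Q\to\LG^*$, $[g,\xi]\mapsto g\xi$, is proper. Projection to $\LS^*$ gives a smooth surjection $\mu_S:Z_Q\to\LS^*$ with irreducible fibers, through which we regard each $\ell_\gamma$ as a function on $Z_Q$ and $Y_Q$.

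Let $R^Q_\lambda$ be the space of functions with $a(ys)=\lambda(s)a(y)$ for $s\in S$. Then $R^Q_\lambda=\Gamma(Z_Q,\OO(\lambda))$ for a line bundle $\OO(\lambda)$ pulled back from $G/Q$. This bundle is globally generated if $\lambda$ lies in
\[
C_Q:=\{\lambda\in M_{\mathbb{R}}:\langle\lambda,\alpha^\vee\rangle\geq0\text{ for all }\alpha\in\Phi_Q\}.
\]
We write $R_{\lambda,d}$ for the part of $R_\lambda$ of degree $d$ along the cotangent fibers.

The vector bundle $Z_Q\to G/Q$ is an extension of a trivial bundle by the cotangent bundle. Hence $Z_Q$ has a nowhere vanishing top form $\Omega_Q$, and its invertible functions are constant. If $s_1,\dots,s_r$ are local invertible functions on $Y$ whose weights form a basis of $M$, then
\begin{equation}\label{vol}
\Omega_Y:=\Omega_P\wedge d\log s_1\wedge\dots\wedge d\log s_r
\end{equation}
depends only on that basis, and is a nowhere vanishing top form on $Y$. Finally, the Liouville form $\theta$ on $Y$ pulls back to $\langle\xi,g^{-1}dg\rangle$ on $G\times\LH^\perp$. It follows that for a morphism $y$ to $Y$, an invertible function $t$ on its source, and $\gamma\in M^\vee$,
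\begin{equation}\label{liouville}
(y\,\gamma(t))^*\theta=y^*\theta+\ell_\gamma(y)\frac{dt}{t}.
\end{equation}

\subsection{The Affine Closure}
\begin{Lemma}\label{basic}
Assume $R$ is finitely generated.
\begin{enumerate}
\item The variety $X$ is normal, and $Y\subseteq X$ is open with complement of codimension at least two. The form $\omega:=d\theta$ extends to a symplectic form on $X^{\mathrm{reg}}$, and $\Omega_Y$ extends to a nowhere vanishing form there.
\item If $H=[P,P]$, then $X$ is $\Q$-factorial. If also $[G,G]$ is simply connected, then $X$ is factorial.
\end{enumerate}
\end{Lemma}

\begin{proof}
The affine morphism $Y\to G/P$ pulls the ample bundle $\OO(\lambda_0)$ back to a trivial bundle, so $Y$ is quasi-affine. The ring $R$ is normal because $Y$ is, and the codimension statement is \cite[Theorem 4.2]{Gro}. The forms therefore extend. They stay nondegenerate, since a nonempty degeneracy locus would be a divisor.

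The class groups of $X$, $Y$ and $G/H$ agree, and the last is the cokernel of $M\to\Pic(G/P)$. The group $\Pic(G/P)$ has as a basis the fundamental weights of the simple roots outside $L$. This gives (2).
\end{proof}

\section{Preliminary Results in Algebraic Geometry}
\subsection{Logarithmic Forms}\label{logsec}
Let $E$ be a prime divisor in a smooth variety $V$. We denote its local ring by $\oo$, the fraction field by $F$, and a uniformizer by $t$. Let $\Omega^j_{\log}$ be the $j$th exterior power of the free module $\Omega^1_{\oo/k}+\oo\,dt/t$. Then $d\log a\in\Omega^1_{\log}$ for all $a\in F^\times$, and $\Omega_{\log}^{\dim V}=t^{-1}\Omega_{\oo/k}^{\dim V}$.

\begin{Lemma}\label{log}
Let $h$ be a morphism from $\Spec\oo$ to a smooth variety of dimension $n$, sending the closed point to a point $z$ of codimension $c$. If $\Omega$ is an $n$-form regular at $z$, then $h^*\Omega\in t^c\Omega^n_{\log}$. In particular, if $n=\dim V$, then $\ord_E(h^*\Omega)\geq c-1$.
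\end{Lemma}

\begin{proof}
The closure of $z$ is generically smooth. So there are \'etale coordinates $z_1,\dots,z_n$ near $z$ of which the first $c$ vanish at $z$. For $i\leq c$ write $h^*z_i=ta_i$. Then $h^*dz_i=t(da_i+a_i\,dt/t)\in t\Omega^1_{\log}$.
\end{proof}

\subsection{Multigraded Rings}
The next lemma combines a classical observation of Zariski with the duality argument used by Kempf \cite{Kem}.

\begin{Lemma}\label{sections}
Let $Z'$ be a smooth variety which is proper over an affine variety, and let $\LL_1,\dots,\LL_d$ be globally generated line bundles on $Z'$. Put $\LL^a:=\bigotimes_i\LL_i^{a_i}$ and $A:=\bigoplus_{a\in\Z_{\geq0}^d}\Gamma(Z',\LL^a)$.
\begin{enumerate}
\item The algebra $A$ is finitely generated.
\item If $\omega_{Z'}$ is trivial and no $\LL^a$ with $a\in\Z_{\geq0}^d$ has higher cohomology, then $A$ is Cohen-Macaulay of dimension $\dim Z'+d$.
\end{enumerate}
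\end{Lemma}

\begin{proof}
The vector bundle $V:=\Spec_{Z'}\bigoplus_a\LL^a$ is closed in a trivial bundle, hence proper over an affine variety. So $A=\OO(V)$ is finitely generated and $h:V\to\Spec A$ is proper. In case (2), $\omega_V$ is the pullback of $\bigotimes_i\LL_i$. Thus $Rh_*\OO_V=\OO$ and $Rh_*\omega_V=h_*\omega_V$. By Grothendieck duality, the dualizing complex of $\Spec A$ is $h_*\omega_V[\dim V]$, which proves (2).
\end{proof}

For an $M$-graded ring $A$ and a cone $\sigma\subseteq M_{\mathbb{R}}$, put $A_\sigma:=\bigoplus_{\lambda\in\sigma\cap M}A_\lambda$. A complete rational fan in $M_{\mathbb{R}}$ is \emph{projective} if there is a subadditive function $\varphi:M\to\Z_{\geq0}$, vanishing only at $0$, such that $\varphi(\lambda+\lambda')=\varphi(\lambda)+\varphi(\lambda')$ exactly when $\lambda$ and $\lambda'$ lie in a common cone. The following adapts the usual argument for the face ring of a sphere.

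\begin{Lemma}\label{fan}
Let $A$ be an $M$-graded domain and $\Delta$ a projective simplicial fan. Assume that, for some $n$, each $A_\sigma$ with $\sigma\in\Delta$ is a finitely generated Cohen-Macaulay $k$-algebra of dimension $n+\dim\sigma$. Then $A$ is Cohen-Macaulay.
\end{Lemma}

\begin{proof}
Let $r$ be the rank of $M$. Form the Rees algebra $\tilde A:=\bigoplus_{i\geq\varphi(\lambda)}A_\lambda t^i$, and put $\bar A:=\tilde A/(t)$. Then $\bar A$ is $A$ with the product $A_\lambda A_{\lambda'}$ replaced by zero whenever $\lambda,\lambda'$ lie in no common cone. Each $A_\sigma$ is both a subring and a quotient of $\bar A$. In particular $\bar A$, and hence $\tilde A$, is finitely generated, and $\dim\bar A=n+r$.

Orient the cones. The signed quotient maps give a complex of $\bar A$-modules
\[
0\to\bar A\to\bigoplus_{\dim\sigma=r}A_\sigma\to\bigoplus_{\dim\sigma=r-1}A_\sigma\to\dots\to A_0\to0.
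\]
The link of the smallest cone containing $\lambda$ is a sphere. The weight $\lambda$ part of our complex is $A_\lambda$ tensored with the reduced chain complex of this sphere, augmented by its fundamental class. So the complex is exact. The depth lemma now shows that $\bar A$ has depth at least $n+r$ at every maximal ideal, so $\bar A$ is Cohen-Macaulay.

Thus $\tilde A$ is Cohen-Macaulay along $t=0$. Its non-Cohen-Macaulay locus is closed and stable under the $\mathbb{G}_m$-action given by the nonnegative grading $i$. If nonempty, that locus would meet $t=0$. Hence $\tilde A[t^{-1}]=A[t^{\pm1}]$ is Cohen-Macaulay, and so is $A$.
\end{proof}

\section{Ring of Functions on $T^*(G/H)$}
\subsection{Changing the Parabolic}
For $Q\in\mathcal{P}$, let $\LS^*_Q\subseteq\LS^*$ be the open set on which $\ell_{\alpha^\vee}\neq0$ for all $\alpha\in\Phi_P\setminus\Phi_Q$. We call $Q$ \emph{admissible} if $\LS_Q^*$ is nonempty. Under (C1), every $Q$ is admissible.

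\begin{Proposition}\label{flop}
If $Q$ is admissible, there is an isomorphism of $M$-graded algebras $\iota_Q:R^Q\to R$. Moreover, for $\lambda\in C_Q\cap M$, the base locus of $\OO(\lambda)$ on $Z$ has codimension at least two and does not meet $\mu_S^{-1}(\LS^*_Q)$.
\end{Proposition}

We first construct an isomorphism over $\LS_Q^*$.

\begin{Lemma}\label{intertwine}
The restrictions of $Y_P$ and $Y_Q$ to $\LS^*_Q$ are isomorphic over $\LG^*\times\LS^*_Q$, equivariantly for $S$ and for dilation of the cotangent fibers.
\end{Lemma}

\begin{proof}
Put $K:=(U_P\cap U_Q)L_0$ and $\mathfrak{e}:=\LH_P^\perp\cap\LH_Q^\perp$. The natural maps $Y_P\leftarrow G\times^K\mathfrak{e}\to Y_Q$ have all the stated compatibilities. We show that the first is an isomorphism over $\LS^*_Q$. The second is symmetric, because $\Phi_Q\setminus\Phi_P=-(\Phi_P\setminus\Phi_Q)$.

Let $U'$ be the product of the root subgroups indexed by $\Phi_P\setminus\Phi_Q$. Multiplication $U'\times K\to H_P$ is an isomorphism of varieties. So it suffices to treat the action map $U'\times\mathfrak{e}\to\LH_P^\perp$. This is a $T$-equivariant map of affine spaces over $\LS^*$, with fiber coordinates $x_\beta$ on the source and $y_\beta$ on the target, both indexed by $\Phi_P$. Comparing weights gives
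\[
y_\beta=c_\beta x_\beta+(\text{a polynomial over }\OO(\LS^*)\text{ in the }x_\alpha\text{ with }\operatorname{ht}\alpha<\operatorname{ht}\beta).
\]
Here $c_\beta=1$ if $\beta\in\Phi_Q$, and $c_\beta=-\ell_{\beta^\vee}$ otherwise, by \eqref{coad}. This triangular system is invertible over $\LS^*_Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flop}]
Use Lemma \ref{intertwine} to identify $k(Y_P)=k(Y_Q)$ and $k(Z_P)=k(Z_Q)$. Let $b_1,\dots,b_m$ be linear equations of the distinct hyperplanes in $\LS^*\setminus\LS_Q^*$. Each $b_j$ cuts out a reduced prime divisor in each of $Z_P$, $Y_P$, $Z_Q$ and $Y_Q$. Let $v_j$ be the order of vanishing along this divisor in $Z_P$ or $Y_P$, and let $v'_j$ be the same for $Z_Q$ or $Y_Q$.

We claim that $v_j=v_j'$ on $k(Z_P)$. This is the familiar argument that birational minimal models agree in codimension one. The function $u:=\Omega_Q/\Omega_P$ is invertible over $\LS^*_Q$, so it is a constant times a Laurent monomial in the $b_j$. Hence $v_j(u)=v'_j(u)$. Since $Z_Q$ is proper over $\LG^*$, the valuation $v_j$ has a center on $Z_Q$. This center lies in $\{b_j=0\}$, so it has codimension $c\geq1$. Lemma \ref{log} gives $v_j(u)\geq c-1\geq0$. By symmetry $v'_j(u^{-1})\geq0$. Thus $v_j(u)=0$ and $c=1$, which proves the claim.

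The quotient of two nonzero rational functions of weight $\lambda$ lies in $k(Z_P)$. By the claim, the integer $n_j(\lambda):=v_j'(a)-v_j(a)$ is the same for all such functions $a$. It is additive in $\lambda$. Define
\begin{equation}\label{iota}
\iota_Q(a):=a\prod_jb_j^{\,n_j(\lambda)}\qquad\text{for $a$ of weight $\lambda$}.
\end{equation}
This map is multiplicative, it multiplies $a$ by a function invertible over $\LS^*_Q$, and $v_j(\iota_Q(a))=v'_j(a)$. Regularity can be tested in codimension one, so $\iota_Q$ maps $R^Q_\lambda$ bijectively to $R_\lambda$.

If $\lambda\in C_Q$, the functions in $R^Q_\lambda$ have no common zero. Their images therefore have no common zero over $\LS^*_Q$, and do not all vanish along any divisor $\{b_j=0\}$.
\end{proof}

\subsection{Finite Generation and Base Loci}
By Gordan's lemma, Lemma \ref{sections}(1) and Proposition \ref{flop}, the ring $R_{C_Q}\cong R^Q_{C_Q}$ is finitely generated for every admissible $Q$.

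\begin{Corollary}\label{baselocus}
Assume (C1). Then $R$ is finitely generated. For every $\lambda\in M$, the base locus of $\OO(\lambda)$ on $Z$ has codimension at least two. It lies in the union of the divisors $\{\ell_{\alpha^\vee}=0\}$ with $\alpha\in\Phi_P$ and $\langle\lambda,\alpha^\vee\rangle<0$.
\end{Corollary}

\begin{proof}
For small $\epsilon>0$, the roots with $\langle\lambda+\epsilon\lambda_0,\alpha^\vee\rangle>0$ form the set $\Phi_Q$ for some $Q\in\mathcal{P}$. Then $\lambda\in C_Q$ and $\Phi_P\setminus\Phi_Q=\{\alpha\in\Phi_P:\langle\lambda,\alpha^\vee\rangle<0\}$. So the finitely many rings $R_{C_Q}$ span $R$, and the other assertions follow from Proposition \ref{flop}.
\end{proof}

\subsection{Odd Orthogonal Groups in Characteristic Two}\label{oddsec}
In this subsection $H=N$, so that $M=X^\bullet(T)$. We describe what happens when (C1) fails.

Suppose $\alpha^\vee\in pM^\vee$. Since $\langle\alpha,\alpha^\vee\rangle=2$, we have $p=2$. Since every $\langle\beta,\alpha^\vee\rangle$ is even, $\alpha$ is a short root of a component of type $B_n$ with $n\geq1$. The positive short roots $\varepsilon_1,\dots,\varepsilon_n$ of that component and the cocharacters $\varepsilon_i^\vee/2$ are dual families. They therefore split off the root datum of $\SO_{2n+1}$ as a direct factor. Conversely, (C1) fails for $\SO_{2n+1}$ when $p=2$. So (C1) is condition (1) of Theorem \ref{gor}.

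\begin{Lemma}\label{odd}
Let $p=2$ and $G=\SO_{2n+1}$, with simple roots $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_n$.
\begin{enumerate}
\item The Borel subgroups $wBw^{-1}$, for $w$ in the symmetric group $\mathfrak{S}_n$, are admissible.
\item There are nonzero $q_i\in R_{-\varepsilon_i}$ such that $R_\lambda=q_iR_{\lambda+\varepsilon_i}$ whenever $\lambda=\sum_j\lambda_j\varepsilon_j$ has $\lambda_i<0$. Moreover, $q_n\in R_{-\varepsilon_n,1}$, and its zero scheme in $Z$ is a smooth prime divisor.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because the coroot of $\varepsilon_i-\varepsilon_j$ is primitive. A representative of $w$ identifies $Y_B$ with $Y_{wBw^{-1}}$. So Proposition \ref{flop} gives, for each $w\in\mathfrak{S}_n$, an automorphism of $R$ carrying every $R_\lambda$ to $R_{w\lambda}$. It thus suffices to construct $q_n$.

Let $\alpha:=\varepsilon_n$, with minimal parabolic $P_\alpha$. Since $[e_\alpha,e_{-\alpha}]=d\alpha^\vee(1)=0$, the subspace $\mathfrak{m}:=\LN\oplus ke_{-\alpha}$ is $P_\alpha$-stable. Hence $q_n([g,\xi]):=\xi(e_{-\alpha})$ is a well defined element of $R_{-\alpha,1}$. Its zero scheme is $G\times^B\mathfrak{m}^\perp$. This is a $\mathbb{P}^1$-bundle over $G\times^{P_\alpha}\mathfrak{m}^\perp$, and $\OO(\lambda)$ has degree $2\lambda_n$ on the fibers. If $\lambda_n<0$, every section of $\OO(\lambda)$ therefore vanishes on it, and so is divisible by $q_n$.
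\end{proof}

\begin{Corollary}\label{fgN}
If $H=N$, then for all $G$ and $p$ the ring $R$ is finitely generated and every $R_\lambda$ is nonzero.
\end{Corollary}

\begin{proof}
A product of groups gives a tensor product of rings. By Corollary \ref{baselocus}, only the case of Lemma \ref{odd} remains. There the chambers $wC_B$, $w\in\mathfrak{S}_n$, cover the positive orthant. So $R$ is generated by the rings $R_{wC_B}$ and the $q_i$, and no $R_\lambda$ is zero.
\end{proof}

\section{Divisors over the Affine Closure}
\emph{Throughout this section we assume that $R$ is finitely generated.}

\subsection{The Cocharacter of a Divisor}
Let $f:V\to X$ be a morphism from a smooth variety whose image meets $Y$, and let $E\subseteq V$ be a prime divisor. In the notation of Section \ref{logsec}, $f$ gives a point $x\in X(\oo)\cap Y(F)$.

The components of $\mu_G$ lie in $R$, so $\mu_G(x)\in\LG^*(\oo)$. By properness, the image of $x$ in $Z(F)$ lies in $Z(\oo)$. Let $z\in Z$ be the image of the closed point. An $S$-torsor over a local ring is trivial, and $S(F)=S(\oo)\times\{\gamma(t):\gamma\in M^\vee\}$. We may therefore write
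\begin{equation}\label{decomp}
x=y\,\gamma(t)\qquad\text{with }y\in Y(\oo)\text{ and }\gamma\in M^\vee.
\end{equation}

\begin{Lemma}\label{nonneg}
If $z$ is not in the base locus of $\OO(\lambda)$, then $\langle\lambda,\gamma\rangle\geq0$.
\end{Lemma}

\begin{proof}
Choose $a\in R_\lambda$ not vanishing at $z$. Then $a(y)\in\oo^\times$, while $t^{\langle\lambda,\gamma\rangle}a(y)=a(x)\in\oo$.
\end{proof}

\subsection{Extension of the Liouville Form}
\begin{Theorem}\label{extend}
Assume (C2). For every morphism $f:V\to X$ from a smooth variety whose image meets $Y$, the rational form $f^*\theta$ is regular on $V$. In particular, $X$ has symplectic singularities.
\end{Theorem}

\begin{proof}
It suffices to check regularity along each prime divisor $E$. Let $\Psi$ be the set of $\alpha\in\Phi_P$ such that $\ell_{\alpha^\vee}$ vanishes at $z$. Suppose $\lambda\in M$ is orthogonal to $\alpha^\vee$ for all $\alpha\in\Psi$. By Corollary \ref{baselocus}, $z$ lies in the base locus of neither $\OO(\lambda)$ nor $\OO(-\lambda)$. Lemma \ref{nonneg} then gives $\langle\lambda,\gamma\rangle=0$.

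It follows that $\gamma$ has finite order $m$ modulo $\sum_{\alpha\in\Psi}\Z\bar\alpha^\vee$. By (C2), $m$ is invertible in $k$. Since $m\ell_\gamma$ is an integral combination of the $\ell_{\alpha^\vee}$ with $\alpha\in\Psi$, the function $\ell_\gamma$ vanishes at $z$. Thus $\ell_\gamma(y)\in t\oo$. By \eqref{liouville} and \eqref{decomp}, $x^*\theta=y^*\theta+\ell_\gamma(y)\,dt/t$ is regular.
\end{proof}

\subsection{Discrepancies}
\begin{Proposition}\label{terminal}
If every $R_\lambda$ is nonzero, then $X$ is canonical. If (C1) holds, then $X$ is terminal.
\end{Proposition}

\begin{proof}
Let $E$ be an exceptional divisor of a model $f:V\to X$, and let $c$ be the codimension of $z$. If $\gamma=0$, then the generic point of $E$ maps to a point of codimension at least two in the smooth variety $Y$. Lemma \ref{log} then gives $\ord_E(f^*\Omega_Y)\geq1$.

Suppose $\gamma\neq0$. By Lemma \ref{nonneg}, $z$ lies in the base locus of some $\OO(\lambda)$. So $c\geq1$ if every $R_\lambda$ is nonzero, and $c\geq2$ under (C1) by Corollary \ref{baselocus}. Lemma \ref{log} shows that $\Omega_P$ pulls back to an element of $t^c\Omega^{\dim Z}_{\log}$. The other factors in \eqref{vol} pull back to elements of $\Omega^1_{\log}$. Hence $\ord_E(f^*\Omega_Y)\geq c-1$.
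\end{proof}

\subsection{Construction of Poles}
We now prove the converse of Theorem \ref{extend}.

\begin{Theorem}\label{pole}
If (C2) fails, then $\omega$ has a pole on some model of $X$.
\end{Theorem}

The model will come from the following weighted blowup.

\begin{Lemma}\label{blowup}
Let $C\subseteq Z$ be a smooth closed subvariety of codimension $c\geq1$, let $\gamma\in M^\vee$ be primitive, and let $m\geq1$. Assume that $R$ is generated by homogeneous elements $a\in R_\lambda$ satisfying $m\ord_C(a)+\langle\lambda,\gamma\rangle\geq0$. Then there is a model $f:V\to X$ with an exceptional divisor $E$ such that:
\begin{enumerate}
\item We have $\ord_E(f^*\Omega_Y)=mc-1$.
\item The form $f^*\omega$ has a pole along $E$ if $d(\ell_\gamma|_C)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose an affine open $U\subseteq Z$ meeting $C$, with a section $y:U\to Y$ and \'etale coordinates $z_i$ such that $z_1,\dots,z_c$ cut out $C\cap U$. Write $S=S'\times\gamma(\mathbb{G}_m)$, and set
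\[
V:=\{(u,s,t,w)\in U\times S'\times\mathbb{A}^1\times\mathbb{A}^c: z_i(u)=t^mw_i\text{ for }i\leq c\}.
\]
This scheme is smooth over $S'\times\mathbb{A}^1\times\mathbb{A}^c$. The locus $t=0$ is the prime divisor $E=(C\cap U)\times S'\times\mathbb{A}^c$. The map $f:=y(u)\,s\,\gamma(t)$ identifies the dense open set $V\setminus E$ with $Y|_U$. A generator $a\in R_\lambda$ pulls back to $a(y(u))\lambda(s)t^{\langle\lambda,\gamma\rangle}$, which is regular on $V$ by hypothesis. So $f$ extends to a model $V\to X$.

No point of $E$ maps into $Y$: by separatedness of $Z$ it would map into $Y|_U$, where $t$ is invertible. Hence $E$ is exceptional by Lemma \ref{basic}. Substituting $z_i=t^mw_i$ in \eqref{vol} gives (1). By \eqref{liouville}, $f^*\omega-d\ell_\gamma\wedge dt/t$ is regular. So $f^*\omega$ is regular along $E$ only if $d(\ell_\gamma|_E)=0$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pole}]
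Choose $\Psi\subseteq\Phi_P$ violating (C2). Let $\Lambda:=\sum_{\alpha\in\Psi}\Z\bar\alpha^\vee$, and let $\Lambda'$ be its saturation in $M^\vee$. The finite group $\Lambda'/\Lambda$ surjects onto $\mathbb{F}_p$, and $\Lambda'$ is a direct summand of $M^\vee$. So there are $\xi\in\LS^*=\Hom(M^\vee,k)$ and $\gamma\in\Lambda'$ with $\xi(\Lambda)=0$ and $\xi(\gamma)\neq0$. Add to $\gamma$ a large multiple of $\sum_{\alpha\in\Psi}\bar\alpha^\vee$, and then divide by a positive integer. In this way we may assume that $\gamma$ is primitive and is a nonnegative rational combination of the $\bar\alpha^\vee$, $\alpha\in\Psi$. Both operations preserve $\xi(\gamma)\neq0$.

Let $C\subsetneq Z$ be the line $\{[1,b\xi]:b\in k\}$. For $\alpha\in\Psi$, the image of the corresponding homomorphism $\SL_2\to G$ fixes $b\xi$, by \eqref{coad}. Hence $g\mapsto[g,b\xi]$ defines a map $\mathbb{P}^1\to Z$ through $[1,b\xi]$, along which $\OO(\lambda)$ has degree $\langle\lambda,\alpha^\vee\rangle$. If $\langle\lambda,\gamma\rangle<0$, this degree is negative for some $\alpha\in\Psi$. In that case every element of $R_\lambda$ vanishes on $C$.

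Since $R$ is finitely generated, Lemma \ref{blowup} therefore applies for large $m$. Finally, $d(\ell_\gamma|_C)=\xi(\gamma)\,db\neq0$.
\end{proof}

\section{The Cohen-Macaulay Property and Base Change for $G/N$}
\emph{In this section $H=N$}, so that $Z=G\times^B\LN^\perp$. We put $\BB:=G/B$.

\subsection{Cohomology of Line Bundles}
We need an auxiliary vanishing statement. It follows from \cite{Bro} in characteristic zero and from \cite{KLT} in good characteristic. Since we also use it at bad primes, we include a proof.

\begin{Lemma}\label{vanish}
If $\lambda$ is dominant, then $H^i(Z,\OO(\lambda))=0$ for $i>0$.
\end{Lemma}

\begin{proof}
Let $\mathcal{S}:=\Sym\mathcal{T}_\BB$. The $B$-module $\Sym(\LG/\LN)$ has a filtration with associated graded $\Sym(\mathfrak{t})\otimes\Sym(\LG/\mathfrak{b})$. So it suffices to show that $H^{>0}(\BB,\mathcal{S}\otimes\OO(\lambda))=0$. For this we may take $G$ semisimple and simply connected. By semicontinuity we may assume $p>0$.

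\emph{Step 1: the case $\lambda=0$.} We follow the method of Hesselink \cite{Hes}; compare \cite[II.6.18]{Jan}. Put $\mathbf{H}(\nu):=R\Gamma(\BB,\OO(\nu-\rho))$. Let $\alpha$ be a simple root, $\pi:\BB\to G/P_\alpha$ the projection, and $n:=\langle\nu,\alpha^\vee\rangle$. If $n=0$, then $\mathbf{H}(\nu)=0$. If $n>0$, then $\mathcal{E}:=\pi^*\pi_*\OO(\nu-\rho)$ is filtered by the bundles $\OO(\nu-\rho-j\alpha)$ with $0\leq j<n$. Since $\OO(-\alpha)$ is the relative canonical bundle, $R\Gamma(\mathcal{E}(-\alpha))\cong R\Gamma(\mathcal{E})[-1]$. Thus $\mathbf{H}(s_\alpha\nu)\cong\mathbf{H}(\nu)[-1]$, provided $\mathbf{H}$ vanishes at the weights $\nu-j\alpha$ with $0<j<n$.

These weights are shorter than $\nu$ for a Euclidean norm invariant under the Weyl group $W$, and $\rho$ is the unique shortest regular dominant weight. Induction on the norm now shows that $\mathbf{H}(\nu)=0$ if $|\nu|\leq|\rho|$ and $\nu\notin W\rho$. It also shows that $\mathbf{H}(w\rho)\cong R\Gamma(\BB,\OO)[-l(w)]=k[-l(w)]$, where $l$ is the length.

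Let $\mathcal{N}:=G\times^B\LN$. The bundle $\bigwedge^j\mathcal{N}$ is filtered by the $\OO(\nu_I-\rho)$, where $I$ runs over sets of $j$ positive roots and $\nu_I:=\rho-\sum_{\beta\in I}\beta$. As $I$ runs over all sets of positive roots, the $\nu_I$ form a $W$-stable multiset with unique highest element $\rho$. So $|\nu_I|\leq|\rho|$, and $w\rho$ occurs only for the set $I$ of the $l(w)$ positive roots made negative by $w^{-1}$. Therefore $H^i(\BB,\bigwedge^j\mathcal{N})=0$ for $i\neq j$. The Koszul resolution of $Z\subseteq\BB\times\LG^*$ gives $H^{>0}(Z,\OO)=0$. That of $T^*\BB=\mu_S^{-1}(0)\subseteq Z$ then gives $H^{>0}(\BB,\mathcal{S})=0$.

\emph{Step 2: large multiples of $\lambda$.} The bundle $\OO(\lambda)$ is the pullback of an ample bundle under some projection $\pi:\BB\to G/P'$. The sheaf $\mathcal{S}$ has a filtration with associated graded $\Sym\mathcal{T}_\pi\otimes\pi^*\Sym\mathcal{T}_{G/P'}$. Since $\pi$ is a locally trivial bundle of flag varieties, Step 1 gives $R^{>0}\pi_*\mathcal{S}=0$. So the proper map $T^*\BB\to G/P'\times\LG^*$ has no higher direct images of $\OO$. Serre vanishing over $\LG^*$ gives $H^{>0}(\BB,\mathcal{S}\otimes\OO(m\lambda))=0$ for $m\gg0$.

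\emph{Step 3: vanishing for $p\lambda$ implies vanishing for $\lambda$.} Let $\Fr:\BB\to\BB'$ be the relative Frobenius morphism; primes on sheaves denote Frobenius twists. Let $\mathcal{D}$ be the sheaf of crystalline differential operators on $\LL:=\OO((p-1)\rho)$. Its order filtration has associated graded $\mathcal{S}$. We use two facts.
\begin{enumerate}
\item[(a)] The sheaf $\Fr_*\mathcal{D}$ is an Azumaya algebra over its center $\mathcal{S}'$. Its action on $\LL$ identifies its restriction to the zero section of $T^*\BB'$ with $\mathcal{E}nd(\Fr_*\LL)$ \cite[Sections 1.3, 2.2 and 2.3]{BMR}.
\item[(b)] The Steinberg module $\mathrm{St}:=\Gamma(\BB,\LL)$ is a simple $\LG$-module \cite[II.3.18]{Jan}, and $\Fr_*\LL\cong\mathrm{St}\otimes\OO_{\BB'}$ \cite{And,Hab}.
\end{enumerate}
By (b) and Burnside's theorem, some element of $U(\LG)$ has trace $1$ on $\mathrm{St}$. Let $a\in\Gamma(\BB,\mathcal{D})$ be its image, and let $\tau\in\Gamma(\BB',\mathcal{S}')$ be the reduced trace of $a$. By (a) and (b), the degree zero term of $\tau$ is $1$. So $\tau$ acts injectively on the graded module $H^i(\BB',\mathcal{S}'\otimes\OO(\lambda)')$.

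On the other hand, multiplication by $\tau$ is the composite $\mathcal{S}'\to\Fr_*\mathcal{D}\to\mathcal{S}'$ of multiplication by $a$ and the reduced trace. By the projection formula, the action of $\tau$ therefore factors through $H^i(\BB,\OO(p\lambda)\otimes\mathcal{D})$. For $i>0$ this group is zero, by the order filtration and the vanishing for $p\lambda$. Hence $H^i(\BB',\mathcal{S}'\otimes\OO(\lambda)')=0$, which proves Step 3.

The lemma follows by applying Step 2 to $p^e\lambda$ with $e\gg0$, and then Step 3 repeatedly.
\end{proof}

\subsection{The Cohen-Macaulay Property}
\begin{Proposition}\label{CM}
For all $G$ and $p$, the ring $R$ is Cohen-Macaulay.
\end{Proposition}

\begin{proof}
Let $Q$ be an admissible Borel subgroup, and let $\sigma\subseteq C_Q$ be a cone spanned by part of a basis of $M$. Then $R_\sigma\cong R^Q_\sigma$ by Proposition \ref{flop}. Apply Lemmas \ref{sections} and \ref{vanish} to $Z_Q$. They show that $R_\sigma$ is finitely generated and Cohen-Macaulay of dimension $\dim G+\dim\sigma$.

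Suppose (C1) holds. The coroot hyperplanes, together with the coordinate hyperplanes of a basis of $M$, cut out a projective fan. It has a smooth projective refinement \cite[Theorem 11.1.9]{CLS}. Each cone of the refinement is as above, so Lemma \ref{fan} applies.

Tensor products of finitely generated Cohen-Macaulay $k$-algebras are Cohen-Macaulay. So by Section \ref{oddsec} it remains to treat $\SO_{2n+1}$ with $p=2$. Use the projective fan defined by
\[
\varphi(\lambda)=\sum_i|\lambda_i|+\sum_{i<j}\max(\lambda_i,\lambda_j,0).
\]
Its cones are indexed by a subset $I\subseteq\{1,\dots,n\}$ and a chain $J_1\subsetneq\dots\subsetneq J_d$ of nonempty subsets disjoint from $I$. Such a cone is spanned by the $-\varepsilon_i$ with $i\in I$, together with the cone $\sigma$ on the vectors $\sum_{j\in J_a}\varepsilon_j$. By Lemma \ref{odd}(1), $\sigma$ is as in the first paragraph. By Lemma \ref{odd}(2), the ring attached to the whole cone is the polynomial ring $R_\sigma[q_i:i\in I]$. So Lemma \ref{fan} applies again.
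\end{proof}

\subsection{Base Change}
\begin{Proposition}\label{basechange}
The map $\OO(T^*(G_\Z/N_\Z))\otimes_\Z k\to R$ is an isomorphism if and only if (C1) holds.
\end{Proposition}

For the proof we need to know how \eqref{iota} changes the fiber degree.

\begin{Lemma}\label{degree}
Assume (C1). For every simple root $\alpha$ we have $R_{\lambda,d}\cong R_{s_\alpha\lambda,\,d+\langle\lambda,\alpha^\vee\rangle}$.
\end{Lemma}

\begin{proof}
Take $Q=s_\alpha Bs_\alpha^{-1}$, so that $R^Q_{\lambda,d}\cong R_{s_\alpha\lambda,d}$. In the proof of Proposition \ref{flop} there is a single hyperplane, with $b_1=\ell_{\alpha^\vee}$. By \eqref{iota}, it suffices to show that $n_1(\lambda)=-\langle\lambda,\alpha^\vee\rangle$.

Let $\oo$ be the valuation ring of $v_1$ on $Y_B$. Using a local section of $G\to G/N$, write the generic point of $Y_B$ as $[g,\xi]$ with $g\in G(\oo)$ and $\xi\in\LN^\perp(\oo)$. Then $\xi(e_{-\alpha})$ is a unit, so $t:=-\ell_{\alpha^\vee}/\xi(e_{-\alpha})$ is a uniformizer. Since $\alpha$ is simple, the proof of Lemma \ref{intertwine} shows that the corresponding point of $Y_Q$ lies over $gu_\alpha(t^{-1})H_Q$. The group $H_Q$ contains the root subgroup of $-\alpha$, and
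\[
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&t\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
So this point of $G/H_Q$ is $y\,\alpha^\vee(t)$ for some $y\in(G/H_Q)(\oo)$. Let $a$ be a rational function of weight $\lambda$ on $G/H_Q$ which is invertible at the closed point of $y$. Then $v_1(a)=\langle\lambda,\alpha^\vee\rangle$. Also $v_1'(a)=0$, because the divisor $\{b_1=0\}\subseteq Y_Q$ dominates $G/H_Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basechange}]
The $(\lambda,d)$-component of $\OO(T^*(G_\Z/N_\Z))$ is the group of sections of a vector bundle on the flag scheme over $\Z$. It is free, its rank is the value of $\dim R_{\lambda,d}$ in characteristic zero, and its tensor product with $k$ injects into $R_{\lambda,d}$. So the map is an isomorphism exactly when all the $\dim R_{\lambda,d}$ are the same as in characteristic zero.

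For dominant $\lambda$ this always holds, since $\dim R_{\lambda,d}$ is an Euler characteristic by Lemma \ref{vanish}. Under (C1), Lemma \ref{degree} reduces every $\lambda$ to this case. If (C1) fails, Lemma \ref{odd} gives a simple root $\alpha$ with $R_{-\alpha,1}\neq0$. In characteristic zero, however, $R_{-\alpha,1}\cong R_{\alpha,-1}=0$.
\end{proof}

\section{Proofs of Main Theorems}
\subsection{Horospherical Spaces}
\begin{proof}[Proof of Theorem \ref{horo}]
Part (1) is Corollary \ref{baselocus} together with Proposition \ref{terminal}. If (C2) holds, then so does (C1). Thus $X$ is a variety, and it has symplectic singularities by Theorem \ref{extend}. If $X$ is a variety and (C2) fails, then $X$ does not have symplectic singularities, by Theorem \ref{pole}.
\end{proof}

\subsection{The Basic Affine Space}
\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Corollary \ref{fgN} and Lemma \ref{basic}. For the second, we make (C2) explicit. Let $\Phi$ be the root system. For $\Psi\subseteq\Phi$ there is an exact sequence
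\[
0\to\Z\Phi^\vee/\Z\Psi^\vee\to X_\bullet(T)/\Z\Psi^\vee\to X_\bullet(T)/\Z\Phi^\vee\to0.
\]
When $\Psi$ is the set of positive roots, the last two terms agree. So (C2) holds if and only if the outer terms have no $p$-torsion for any $\Psi$. The torsion subgroup of the right term is the fundamental group of $[G,G]$. The left terms have no $p$-torsion exactly when $p$ is good for $\Phi^\vee$ \cite[I.4.1--I.4.3]{SS}, and $\Phi^\vee$ and $\Phi$ have the same good primes. Now apply Theorem \ref{horo}(2).

Finally, let $G$ be semisimple and assume (C2). As in \cite{Gan1}, place $R_{\lambda,d}$ in degree $2d+\langle\lambda,2\rho^\vee\rangle$, so that $\omega$ has weight two. The isomorphisms of Lemma \ref{degree} preserve this degree. For dominant $\lambda$ and $d\geq0$ it is positive unless $(\lambda,d)=(0,0)$, and $R_{0,0}=k$. So the grading is conical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor}]
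The variety $X$ is Cohen-Macaulay by Proposition \ref{CM}. Its canonical class is trivial by Lemma \ref{basic}, so it is Gorenstein. The same lemma gives the factoriality statements. It is canonical by Corollary \ref{fgN} and Proposition \ref{terminal}.

Condition (1) is (C1), by Section \ref{oddsec}. It is equivalent to (3) by Proposition \ref{basechange}, and it implies (2) by Proposition \ref{terminal}. Suppose (1) fails, and apply Lemma \ref{odd} to a factor $\SO_{2n+1}$. Let $C\subseteq Z$ be the divisor $q_n=0$, and let $\gamma:=\varepsilon_n^\vee/2$. By Lemma \ref{odd}(2), $\ord_C(a)+\langle\lambda,\gamma\rangle\geq0$ for all $a\in R_\lambda$. Lemma \ref{blowup} with $m=c=1$ then gives an exceptional divisor with $\ord_E(f^*\Omega_Y)=0$. So $X$ is not terminal.
\end{proof}

\subsection{Consequences of Main Theorems}
Over $\mathbb{C}$, a variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities \cite[Theorem 6]{Nam1}. Canonical Gorenstein singularities are pseudo-rational in the sense of \cite{LT}, which is the usual substitute for rationality when no resolution is available. The criterion therefore has no analogue in any positive characteristic:

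\begin{Corollary}\label{namfails}
For every prime $p$ there is a $\Q$-factorial terminal Gorenstein affine variety in characteristic $p$ with a symplectic form on its smooth locus which acquires a pole on a model. It can be chosen to be a geometric fiber of a flat $\Z$-scheme whose complex fiber has conical symplectic singularities.
\end{Corollary}

\begin{proof}
Apply Theorems \ref{main} and \ref{gor} to $\PGL_p$ if $p$ is odd, and to $G_2$ if $p=2$.
\end{proof}

Our last consequence extends results of \cite{Gan1} from the Borel subgroup to every parabolic subgroup.

\begin{Corollary}
Let $k=\mathbb{C}$. For every quasi-affine horospherical homogeneous space $G/H$, the singular locus of $\XH$ has codimension at least four. The variety $\overline{T^*(G/[P,P])}$ has a projective symplectic resolution only if it is smooth.
\end{Corollary}

\begin{proof}
By Theorem \ref{horo}, these varieties have terminal symplectic singularities. Such a variety is smooth outside codimension four \cite{Nam2}. A symplectic resolution is crepant, so by terminality it contracts no divisor. A projective birational morphism which contracts no divisor and has $\Q$-factorial target is an isomorphism. The second assertion now follows from Lemma \ref{basic}(2).
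\end{proof}

\end{document}
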